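# A short proof of Bose–Einstein condensation in the Gross–Pitaevskii limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Lieb–Seiringer theorem that a trapped dilute Bose gas condenses completely in the Gross–Pitaevskii limit. It covers every locally bounded confining trap, every coupling constant, and hard cores. The energy asymptotics are proved along the way. The main point is that a bound on the kinetic energy allows Dyson's potential to be averaged over distances larger than the interparticle spacing. The averaged interaction is bounded below by a square.

## 1. The theorem and earlier proofs

Let $V:\mathbb R^3\to\mathbb R$ be measurable and locally bounded, with $V(x)\to\infty$ as $|x|\to\infty$. Adding a constant, we assume $V\ge0$. Let $v_1:\mathbb R^3\to[0,\infty]$ be measurable, radial and of finite range, with scattering length $1$. Fix $g>0$ and put
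$$
a=\frac{g}{4\pi N},\qquad v(x)=a^{-2}v_1(x/a).
$$
Then $v$ has scattering length $a$ and range $R_0=O(1/N)$. The Hamiltonian is
$$
H=\sum_{i=1}^N\big(-\Delta_i+V(x_i)\big)+\sum_{i<j}v(x_i-x_j).
$$
For symmetric $\Psi\in H^1(\mathbb R^{3N})$, its quadratic form divided by $N$ is
$$
\mathcal E_N(\Psi)=\int |\nabla_1\Psi|^2+\Big(V(x_1)+\tfrac12\sum_{j\ge2}v(x_1-x_j)\Big)|\Psi|^2 ,
$$
with the convention $\infty\cdot0=0$. A *state* is a normalized symmetric $\Psi$. Let $e_N$ be the infimum of $\mathcal E_N$ over states. With $X=(x_2,\dots,x_N)$, the one-particle density matrix, normalized to trace one, is
$$
\gamma_\Psi(x,x')=\int\Psi(x,X)\overline{\Psi(x',X)}\,dX .
$$

Let $e$ be the minimum, and $\phi\ge0$ the minimizer, of the Gross–Pitaevskii (GP) functional
$$
\mathcal E^{\rm GP}(u)=\int|\nabla u|^2+V|u|^2+g|u|^4,\qquad \|u\|_2=1 .
$$
Write $\rho=\phi^2$ and $P=|\phi\rangle\langle\phi|$.

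**Theorem 1.** *As $N\to\infty$, $e_N\to e$. If $\Psi_N$ are states with $\mathcal E_N(\Psi_N)-e_N\to0$, in particular if they are ground states, then*
$$
\operatorname{Tr}|\gamma_{\Psi_N}-P|\to0 .
$$

### Earlier proofs

The energy limit is due to Lieb, Seiringer and Yngvason [4]. Condensation of the ground state is the main theorem of Lieb and Seiringer [1, 2]. Approximate ground states were treated in [5, 6]. The following routes are known for general traps and arbitrary $g$.

- The proof in [1, 2] uses the energy theorem of [4] and the Lieb–Yngvason bound [3], which rests on Dyson's lemma, a cell decomposition and Temple's inequality. It then needs a decomposition of the trap into boxes, control of the particle numbers in them, and a generalized Poincaré inequality.
- The proof in [5] also allows rotation. It uses a Dyson lemma with momentum cutoff, a three-body estimate obtained from path integrals, and coherent states.
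- Nam, Rougerie and Seiringer [6] simplified [5]. They use the same Dyson lemma, a second-moment estimate, a three-body estimate and the quantum de Finetti theorem. Nam, Ricaud and Triay [7] gave a further simplification based on repeated use of Dyson's lemma.

The concise proofs in [8, 9, 10] concern integrable interactions on a torus or in a box. The results in [11, 12] reach longer length scales for the homogeneous gas. Optimal rates in traps are known under additional assumptions on the potentials [13, 14]. The recent preprint [15] announces a positive condensate fraction for homogeneous hard spheres in the thermodynamic limit, which is a different statement.

### What is new

The contribution is the proof. It quotes no many-body result. Of the tools listed above, it keeps only Dyson's inequality for one particle in one ball, which we derive from the definition of the scattering length.

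The step that is new, to my knowledge, is Lemma 3. Dyson's inequality produces a potential with a many-body cutoff, and earlier proofs handle this cutoff by perturbation theory in boxes or by estimates on multiple collisions. Here we keep it. We freeze all particles but one, smooth the potential by a single convolution, and then impose the same cutoff on the remaining particle. By symmetry the result is a square, up to a small diagonal term.

Two smaller simplifications complete the proof. A trial function defined by a minimum gives the upper bound without three-body terms. An eigenfunction expansion replaces the generalized Poincaré inequality. As in [1, 2], no rate of condensation is asserted.

Several ideas are borrowed. Trading $v$ for a soft potential is due to Dyson [16], in the form given in [3]. The localization of the interaction energy in small balls is the idea of [1]. Restricting to isolated scatterers and setting aside the low modes appear in [17, 5]. Completing the square for a positive definite interaction goes back to Onsager [18]. The trial function is a variant of Dyson's nearest-neighbour function [16].

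## 2. Standard facts and notation

We use three one-particle facts. Here $B_r$ is the open ball of radius $r$ about the origin.

**Sobolev's inequality.** Combined with Hölder's inequality, it gives
$$
\int|w||u|^2\le C\|w\|_{3/2}\|\nabla u\|_2^2,\qquad u\in H^1(\mathbb R^3). \tag{1}
$$
It also gives $\rho\in L^1\cap L^3$.

**The definition of the scattering length** [19, Appendix A]. For $r>R_0$,
$$
\min\Big\{\int_{B_r}|\nabla f|^2+\tfrac12v|f|^2:\ f\in H^1(B_r),\ f=1\text{ on }\partial B_r\Big\}=\frac{4\pi a}{1-a/r}\ \ge\ 4\pi a . \tag{2}
$$
The minimizer is radial and satisfies $0\le f\le1$.

**The GP equation** [4, Appendix A]. The Euler–Lagrange equation for $\phi$ is
$$
h\phi=\Big(e+g\int\rho^2\Big)\phi,\qquad h=-\Delta+V+2g\rho .
$$
The potential in $h$ is nonnegative, locally square integrable, and tends to infinity. Hence $h$ has compact resolvent and a nondegenerate, strictly positive ground state [20, Theorems XIII.67 and XIII.47]. Since $\phi\ge0$ cannot be orthogonal to this ground state, it equals it. Thus $h$ has an orthonormal eigenbasis $u_1=\phi,u_2,\dots$ with eigenvalues
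$$
e+g\int\rho^2=\lambda_1<\lambda_2\le\lambda_3\le\dots\to\infty. \tag{3}
$$

**Notation.** Throughout, $N$ is large, constants $C$ do not depend on $N$, and $o(1)$ refers to $N\to\infty$. Norms without a subscript are $L^2$ norms. Put
$$
R=N^{-2/5},\qquad A_X=\bigcup_{j\ge2}(x_j+B_{2R}).
$$
Since $|A_X|\le CNR^3\to0$ uniformly in $X$, absolute continuity of the integral gives
$$
\sup_X\int_{A_X}|G|\to0\qquad\text{for each fixed }G\in L^1(\mathbb R^3). \tag{4}
$$

Call particle $i$ *isolated* if $|x_i-x_j|\ge2R$ for all $j\ne i$. Let $\theta_i$ be the indicator of this condition. Then $\chi=1-\theta_1$ is the indicator of $x_1\in A_X$.

## 3. The upper bound

**Lemma 2.** $\limsup e_N\le e$.

*Proof.* Let $f$ be the minimizer in (2) for the radius $b=N^{-3/4}$, extended by $1$ outside $B_b$. We use the symmetric trial function $F\Phi$, where
$$
F=\min_{i<j}f(x_i-x_j),\qquad \Phi=\prod_{i=1}^N\phi(x_i).
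$$
Recall that $\iint w(x-y)\rho(x)\rho(y)\le\|w\|_1\int\rho^2$. Since $F=1$ unless some pair is closer than $b$,
$$
0\le1-\|F\Phi\|^2\le N^2|B_b|\int\rho^2\to0 .
$$

Almost everywhere, the gradient of a finite minimum equals the gradient of one of its entries. Therefore
$$
|\nabla_1F|^2+\tfrac12\sum_{j\ge2}v(x_1-x_j)F^2\le\sum_{j\ge2}\big(|\nabla f|^2+\tfrac12vf^2\big)(x_1-x_j).
$$
The integral of the right side against $\Phi^2$ is at most
$$
\frac{4\pi aN}{1-a/b}\int\rho^2=g\int\rho^2+o(1).
$$
In particular, $\|\Phi\nabla_1F\|$ is bounded.

Now expand $|\nabla_1(F\Phi)|^2$. Since $0\le F\le1$, and $\nabla_1F=0$ a.e. where $\chi=0$, we get
$$
\mathcal E_N(F\Phi)\le\int\big(|\nabla\phi|^2+V\rho+g\rho^2\big)+2\|\Phi\nabla_1F\|\,\|\chi\nabla_1\Phi\|+o(1).
$$
The first term is $e$. The second tends to zero by (4), because $\|\chi\nabla_1\Phi\|^2\le\sup_X\int_{A_X}|\nabla\phi|^2$. ∎

## 4. The interaction energy

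For a state $\Psi$ and a function $G$ of the positions, write $\langle G\rangle=\int G|\Psi|^2$. Define
$$
I(\Psi)=\|\chi\nabla_1\Psi\|^2+\tfrac12\sum_{j\ge2}\langle v(x_1-x_j)\rangle .
$$

**Lemma 3.** *For any sequence of states $\Psi=\Psi_N$ with $\|\nabla_1\Psi\|\le C$,*
$$
I(\Psi)\ge2g\langle\rho(x_1)\rangle-g\int\rho^2-o(1).
$$

*Proof.* Let $U_r$ be the uniform probability density on the shell $r/2<|z|<r$. Put
$$
\ell=N^{-3/10},\qquad \eta=U_\ell*U_R,\qquad K=\eta*\eta .
$$
Both $\eta$ and $K$ are even probability densities, and $K(0)\le\|U_\ell\|_\infty\le C\ell^{-3}$. The lengths are chosen so that $N^{-1/3}\ll\ell\ll NR^3\ll1$.

**Step 1: Dyson's inequality.** For $u\in H^1(B_R)$, let $\tilde u\ge0$ be the radial function whose square is the spherical average of $|u|^2$. By Cauchy–Schwarz, $|\nabla\tilde u|^2$ is at most the spherical average of $|\nabla u|^2$. So (2), applied to a multiple of $\tilde u$, gives
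$$
\int_{B_R}|\nabla u|^2+\tfrac12v|u|^2\ge4\pi a\,\tilde u(r)^2,\qquad R/2<r<R .
$$
Averaging over $r$, we obtain
$$
\int_{B_R}|\nabla u|^2+\tfrac12v|u|^2\ge\frac gN\int U_R|u|^2. \tag{5}
$$

Fix $X$. Let $J(X)$ be the set of $j\ge2$ that are isolated when particle $1$ is ignored. The balls $x_j+B_R$, $j\in J(X)$, are disjoint and lie in $A_X$. Apply (5) to $\Psi(\cdot,X)$ in each of them, use $v\ge0$, and integrate over $X$. This gives
$$
I(\Psi)\ge g\langle W_X(x_1)\rangle,\qquad W_X(x)=\frac1N\sum_{j\in J(X)}U_R(x-x_j). \tag{6}
$$
Because the balls are disjoint, $0\le W_X\le C/(NR^3)$.

**Step 2: smoothing.** For $\psi\in H^1(\mathbb R^3)$ and $z\in\mathbb R^3$, we have $\|\psi(\cdot+z)-\psi\|\le|z|\,\|\nabla\psi\|$. Hence
$$
\int\Big||\psi(x+z)|^2-|\psi(x)|^2\Big|\,dx\le2|z|\,\|\psi\|\,\|\nabla\psi\| .
$$
The probability density $\tau=\eta*U_\ell$ is supported in $|z|\le3\ell$. Consequently
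$$
\Big|\int(\tau*W_X-W_X)|\psi|^2\Big|\le6\ell\,\|W_X\|_\infty\|\psi\|\,\|\nabla\psi\| .
$$
Take $\psi=\Psi(\cdot,X)$ and integrate over $X$. By Cauchy–Schwarz, the total error is at most $C\ell/(NR^3)=CN^{-1/10}$. Since $\tau*U_R=K$, inequality (6) becomes
$$
I(\Psi)\ge\frac gN\Big\langle\sum_{j\in J(X)}K(x_1-x_j)\Big\rangle-CN^{-1/10}. \tag{7}
$$

**Step 3: the square.** If $j\ge2$ and $\theta_j=1$, then $j\in J(X)$. Since $K\ge0$,
$$
\sum_{j\in J(X)}K(x_1-x_j)\ge\sum_{j=1}^N\theta_1\theta_jK(x_1-x_j)-K(0).
$$
Introduce the smeared density of the isolated particles,
$$
\sigma(z)=\frac1N\sum_{i=1}^N\theta_i\,\eta(z-x_i).
$$
It satisfies
$$
\int\sigma^2\,dz=\frac1{N^2}\sum_{i,j=1}^N\theta_i\theta_jK(x_i-x_j).
$$
Now $|\Psi|^2$ is symmetric, and $K(0)/N\le C/(N\ell^3)=CN^{-1/10}$. So (7) yields
$$
I(\Psi)\ge g\Big\langle\int\sigma^2\Big\rangle-CN^{-1/10}. \tag{8}
$$

**Step 4: most particles are isolated.** Fix $w\in L^{3/2}(\mathbb R^3)$. Use symmetry, and then (1) in the variable $x_1$ at fixed $X$:
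$$
\begin{aligned}
\Big\langle\Big|\int w\sigma-\frac1N\sum_iw(x_i)\Big|\Big\rangle
&\le\big\langle|\theta_1(\eta*w)(x_1)-w(x_1)|\big\rangle\\
&\le C\|\eta*w-w\|_{3/2}+C\sup_X\|w\|_{L^{3/2}(A_X)}\to0 .
\end{aligned}\tag{9}
$$
The first term tends to zero because $\eta$ is an approximate identity, and the second by (4).

Finally, insert $\sigma^2\ge2\rho\sigma-\rho^2$ in (8), and apply (9) with $w=\rho$. ∎

## 5. Proof of Theorem 1

Let $\Psi=\Psi_N$ be states with $\mathcal E_N(\Psi)-e_N\to0$. By Lemma 2, $\mathcal E_N(\Psi)\le e+o(1)$. In particular, $\|\nabla_1\Psi\|\le C$.

Let $q$ be the quadratic form of $h$ in the variable $x_1$:
$$
q(\Psi)=\int|\nabla_1\Psi|^2+(V+2g\rho)(x_1)|\Psi|^2 .
$$
By (1), $q(\Psi)\le C$. Expand $\Psi=\sum_mu_m(x_1)c_m(X)$ and put $p_m=\|c_m\|^2$. Then
$$
\sum_mp_m=1,\qquad \sum_m\lambda_mp_m=q(\Psi)\le C,\qquad p_1=\operatorname{Tr}P\gamma_\Psi . \tag{10}
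$$

Fix $n$ and let $\Psi'=\sum_{m\le n}u_m(x_1)c_m(X)$. By Cauchy–Schwarz and (4),
$$
\|\chi\nabla_1\Psi'\|^2\le\sup_X\int_{A_X}\sum_{m\le n}|\nabla u_m|^2\to0 .
$$
Since $V+2g\rho\ge0$ and $\|\nabla_1\Psi\|\le C$, it follows that
$$
q(\Psi)-\sum_{m\le n}\lambda_mp_m=q(\Psi-\Psi')\ge\|\chi\nabla_1(\Psi-\Psi')\|^2=\|\chi\nabla_1\Psi\|^2+o(1). \tag{11}
$$
Combining (11) with Lemma 3 gives
$$
\begin{aligned}
\mathcal E_N(\Psi)&=\Big[q(\Psi)-\|\chi\nabla_1\Psi\|^2\Big]+\Big[I(\Psi)-2g\langle\rho(x_1)\rangle\Big]\\
&\ge\sum_{m\le n}\lambda_mp_m-g\int\rho^2-o(1).
\end{aligned}
$$

By (10), $\sum_{m>n}p_m\le C/\lambda_{n+1}$, with $C$ independent of $n$. Hence
$$
\sum_{m\le n}\lambda_mp_m\ge\lambda_1p_1+\lambda_2\Big(1-p_1-\frac C{\lambda_{n+1}}\Big).
$$
With the value of $\lambda_1$ from (3), we arrive at
$$
e+o(1)\ \ge\ \mathcal E_N(\Psi)\ \ge\ e+(\lambda_2-\lambda_1)(1-p_1)-\frac{C\lambda_2}{\lambda_{n+1}}-o(1).
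$$
Let $N\to\infty$ and then $n\to\infty$. This shows that $e_N\to e$ and $p_1\to1$.

It remains to pass to the trace norm. With $Q=1-P$ and $\gamma=\gamma_\Psi$,
$$
\gamma-P=Q\gamma+P\gamma Q-(1-p_1)P .
$$
Each of the first two terms has trace norm at most $\|Q\gamma^{1/2}\|_{\rm HS}\|\gamma^{1/2}\|_{\rm HS}=\sqrt{1-p_1}$. Thus $\operatorname{Tr}|\gamma-P|\le3\sqrt{1-p_1}\to0$. ∎

## 6. A by-product: rotating gases

This section is not needed for Theorem 1. It shows that (8) also replaces the three-body and second-moment estimates in the rotating case treated in [5, 6].

Let $\mathbf A:\mathbb R^3\to\mathbb R^3$ be measurable and locally bounded. Replace $\nabla$ by $D=\nabla+i\mathbf A$ in $\mathcal E_N$ and $\mathcal E^{\rm GP}$, with their natural form domains, and define $e_N$ and $e$ accordingly. Let $\gamma^{(k)}_\Psi$ be the $k$-particle density matrix of trace one.

The GP minimizer need no longer be unique. As in [6], we therefore use the quantum de Finetti theorem of Størmer and Hudson–Moody, in the following form [21, Corollary 2.4]. If $\gamma_{\Psi_N}$ converges in trace norm, there is a Borel probability measure $\nu$ on the unit sphere of $L^2(\mathbb R^3)$ such that, along a subsequence,
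$$
\gamma^{(k)}_{\Psi_N}\to\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\nu(u)\quad\text{in trace norm, for every }k. \tag{12}
$$

**Theorem 4** (cf. [5, 6]). *In this setting $e_N\to e$. If $\Psi_N$ are states with $\mathcal E_N(\Psi_N)-e_N\to0$, then (12) holds along a subsequence, with $\nu$ concentrated on the minimizers of $\mathcal E^{\rm GP}$.*

*Proof.* Since $D_1(F\Phi)=FD_1\Phi+\Phi\nabla_1F$, the proof of Lemma 2 applies with any normalized $u$ of finite energy in place of $\phi$, and $|u|^2$ in place of $\rho$. So $\limsup e_N\le e$.

The operator $T=D^*D+V$ has compact resolvent by Rellich's theorem, and $\operatorname{Tr}T\gamma_{\Psi_N}\le C$. Hence a subsequence of $\gamma_{\Psi_N}$ converges in trace norm, and we may assume (12).

Let $\Pi_n$ project onto the first $n$ eigenfunctions of $T$. The proof of (11) holds with $T,D$ in place of $h,\nabla$. By the diamagnetic inequality $|\nabla_1|\Psi||\le|D_1\Psi|$, estimates (8) and (9) apply to $|\Psi|$. Therefore
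$$
\mathcal E_N(\Psi)\ge\operatorname{Tr}(T\Pi_n\gamma_\Psi)+g\Big\langle\int\sigma^2\Big\rangle-o(1).
$$

Choose an orthonormal basis $(w_m)$ of $L^2(\mathbb R^3)$ consisting of real functions in $C_c^\infty$. Both $\int w_m\sigma$ and $N^{-1}\sum_iw_m(x_i)$ are bounded in absolute value by $\|w_m\|_\infty$. So (9) implies
$$
\Big\langle\Big(\int w_m\sigma\Big)^2\Big\rangle=\langle w_m(x_1)w_m(x_2)\rangle+o(1).
$$
Bessel's inequality and (12) now give
$$
e\ge\liminf\mathcal E_N(\Psi_N)\ge\int\Big[\|T^{1/2}\Pi_nu\|^2+g\sum_{m\le n}\Big(\int w_m|u|^2\Big)^2\Big]\,d\nu(u).
$$
As $n\to\infty$, the integrand increases to $\mathcal E^{\rm GP}(u)\ge e$, understood as $+\infty$ outside the form domain of $T$. By monotone convergence, $\nu$ is concentrated on minimizers and $e_N\to e$ along the subsequence. The argument applies to every subsequence, so $e_N\to e$. ∎
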